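\documentclass{article}
\usepackage{amsmath,amssymb}

\def\G{{\cal G}}
\def\R{{\mathbb R}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\rad}{\operatorname{rad}}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{\bf The graphs with all but $k$ eigenvalues equal~to~$\pm1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We show that for every $k$ the graphs with at most $k$ adjacency eigenvalues
(counted with multiplicity) different from $\pm1$ form finitely many families.
Each family is assembled from $O(2^{2k/3})$ pieces of four explicit kinds, whose sizes
are either fixed or completely free. This bound is optimal up to a constant factor.
The largest sporadic graph has $2^{2^{k+O(\log k)}}$ vertices.
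A finite description also exists for signed graphs, and with $\pm1$ replaced by any two numbers
that differ by less than $4$. The constant $4$ is best possible.
\end{abstract}

\section{Introduction}

For a graph $G$, let $\kappa(G)$ be the number of eigenvalues of its adjacency matrix that differ from
$\pm1$, and let $\G_k$ be the set of graphs with $\kappa(G)\le k$.
Cioab\u{a}, Haemers, Vermette and Wong~\cite{CHVW} determined $\G_2$, in order to settle the spectral
characterization of the friendship graphs. They found that the connected graphs with $\kappa=2$ make up
three infinite families and seven further graphs.
Their work has been followed by classifications with two exceptional eigenvalues for the pairs
$\{-2,0\}$~\cite{CHV} and $\{-1,2\}$~\cite{LLH}, for non-bipartite graphs and the interval
$[-1,1]$~\cite{LMO}, and for signed graphs and the pair $\pm1$~\cite{HT1,HT2}.
Haemers~\cite{H} treated three exceptional eigenvalues for the pair $\{-1,0\}$.
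We know of no earlier description of $\G_k$ for any $k\ge3$.

In this paper we describe $\G_k$ for all $k$. The adjacency matrices have a bounded number of blocks,
each equal to $O$, $J$, $I$, $J-I$ or the matrix of a perfect matching.
The sizes of the blocks obey polynomial equations, but these equations never tie large sizes together:
every size above an explicit threshold can be changed at will.
Thus $\G_k$ consists of finitely many families with independent parameters and finitely many sporadic graphs.
We determine the number of blocks needed up to a constant factor, and the order of the largest
sporadic graph up to an error $O(\log k)$ in the top exponent.
For each $k$ this reduces the classification to a finite search.
We do not carry out the search for $k=3$, and our lower bounds show that explicit tables like those in~\cite{CHVW}
soon become impracticable.

Subtracting all-one blocks to leave a matrix with eigenvalues $\pm1$ is the device by which spectra are computed
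in~\cite{CHVW}. Our first step is to prove that such a subtraction is always possible with boundedly many blocks.
For this we use Hadamard products of spectral components, an idea that goes back to the absolute bound
of Delsarte, Goethals and Seidel~\cite{DGS} and is also central in recent work of Jin, Milojevi\'c, Tomon and Zhang~\cite{JMTZ}.
The sharp count of the blocks rests on theorems of Kotlov and Lov\'asz~\cite{KL} and Lovett~\cite{L}.
The threshold for the sizes comes from an exact formula for $\kappa$ (Lemma~\ref{formula}).

\section{Basics and tools}

Throughout, $k\ge2$, and implied constants are absolute unless stated otherwise.
We write $\|\cdot\|$ for the Euclidean and the operator norm, $\|\cdot\|_F$ for the Frobenius norm,
$\circ$ for the entrywise product, $B_v$ for row $v$ of a matrix $B$, and $e_v$ for a unit vector.
As in~\cite{CHVW}, $R_{2m}$ is the adjacency matrix of $m$ disjoint edges.

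A {\em piece} with parameter $m\ge1$ is a graph with one of the adjacency matrices
\[
J-I_m,\qquad R_{2m},\qquad
\begin{bmatrix}O&I_m\\ I_m&O\end{bmatrix},\qquad
\begin{bmatrix}O&J-I_m\\ J-I_m&O\end{bmatrix}.
\]
A piece of the first or second kind is a single {\em cell}. The other two kinds consist of two cells, as displayed.
A {\em pattern} $T$ prescribes the kinds of $N$ pieces and, for any two cells in different pieces,
whether the block between them is $J$ or $O$. A parameter vector ${\bf m}=(m_1,\dots,m_N)$ then gives a graph $T({\bf m})$.
A {\em family} is obtained from a pattern by fixing some of the parameters and letting the others, the {\em free} ones,
run independently through all positive integers.
For example, the friendship graphs form the family in which $J-I_1$ is joined to $R_{2m}$ and $m$ is free.

The adjacency matrix of $T({\bf m})$ splits as $A=B+S$, where $S$ is the direct sum over the pieces of
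\[
-I_m,\qquad R_{2m},\qquad
\begin{bmatrix}O&I_m\\ I_m&O\end{bmatrix},\qquad
-\begin{bmatrix}O&I_m\\ I_m&O\end{bmatrix},
\]
respectively, and all blocks of $B$ are $J$ or $O$. Note that $S^2=I$.
On the vectors that sum to zero on each cell, $A$ agrees with $S$ and so has eigenvalues $\pm1$.
The remaining eigenvalues are those of the quotient matrix of the partition into cells.
The splitting has a converse.

\begin{lem}\label{cells}
Let $A$ be the adjacency matrix of a graph, and let $S$ be a symmetric signed permutation matrix,
with underlying involution $\sigma$, such that $B=A-S$ is a $(0,1)$-matrix.
Group the vertices $v$ according to the pair $(B_v,B_{\sigma v})$.
Then the groups are the cells of a pattern, and $A=B+S$ is its splitting.
\end{lem}
\pf
Since $B$ is symmetric, its blocks are constant, and $\sigma$ permutes the groups.
We have $\sigma v=v$ if and only if $B_{vv}=1$, and always $S_{v,\sigma v}=1-2B_{v,\sigma v}$.
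So a group with diagonal block $J$ in $B$ is a piece of the first kind, and any other group fixed by $\sigma$ is a piece of the
second kind. Two groups interchanged by $\sigma$ form a piece of the third or fourth kind.
\qed

Fix a pattern $T$, and put $r=\rk B$ and $r^*=\rk[\,B\ \ SB\,]$.
Let $C$ consist of $r$ independent rows of $B$, and let $\Gamma$ be the corresponding principal submatrix.
Then $\Gamma$ is nonsingular and $B=C^\top\Gamma^{-1}C$.
For each piece $g$, let $c_g\in\{0,1\}^r$ be the column of $C$ at a vertex of $g$, and let $n_g\in\{m_g,2m_g\}$
be the number of vertices of $g$. For $\lambda=\pm1$ define
\[
Y_\lambda=\{y\in\R^r:\ SC^\top y=-\lambda C^\top y\},
\]
and define a symmetric bilinear form on $Y_\lambda$ by
\[
\Phi_\lambda(y,y')=(C^\top y)^\top(C^\top y')-2\lambda\,y^\top\Gamma y'
=\sum_g n_g\,(c_g^\top y)(c_g^\top y')-2\lambda\,y^\top\Gamma y'.
\]
The two expressions agree because, for $y\in Y_\lambda$, the entries of $C^\top y$ on $g$ equal $\pm c_g^\top y$
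with signs that do not depend on $y$.
Observe that $r$, $r^*$, $\Gamma$, $c_g$ and $Y_\lambda$ do not depend on ${\bf m}$.
We write $\rad\Phi_\lambda$ for the radical of the form.

\begin{lem}\label{formula}
Let $G=T({\bf m})$, and let $\rho$ be the number of eigenvalues of $B$ outside $[-2,2]$.
\begin{itemize}
\item[$(i)$] The map $z\mapsto\Gamma^{-1}Cz$ sends the $\lambda$-eigenspace of $A$ onto $\rad\Phi_\lambda$, and
\[ \kappa(G)=r^*-\dim\rad\Phi_1-\dim\rad\Phi_{-1}. \]
\item[$(ii)$] $\kappa(G)\ge r^*-r+\rho$.
\end{itemize}
\end{lem}
\pf
$(i)$ Let $Az=\lambda z$, and put $y=\Gamma^{-1}Cz$ and $w=C^\top y=Bz$.
Then $w=(\lambda I-S)z$, so $Sw=-\lambda w$ and $y\in Y_\lambda$.
For $y'\in Y_\lambda$ and $w'=C^\top y'$ we get $w'^\top w=2\lambda w'^\top z=2\lambda y'^\top\Gamma y$.
Hence $y\in\rad\Phi_\lambda$.

Conversely, let $y\in\rad\Phi_\lambda$ and $w=C^\top y$. Then $\Gamma y-\frac\lambda2Cw$ is orthogonal to
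$Y_\lambda=\ker\,(S+\lambda I)C^\top$, so it equals $C(S+\lambda I)x$ for some $x$.
The vector $z=\frac\lambda2w+(S+\lambda I)x$ satisfies $Cz=\Gamma y$ and $Bz=w=(\lambda I-S)z$.
So $Az=\lambda z$, and the map is onto.

Its kernel is $\{z:Bz=0,\ Sz=\lambda z\}$. The direct sum of the two kernels is $\ker B\cap\ker BS$,
which has codimension $r^*$. The formula follows.

$(ii)$ Let $B^+$ be the Moore--Penrose inverse of $B$. For $y\in\rad\Phi_\lambda$ and $w=C^\top y=Bz$ we have
$\lambda w^\top B^+w=\lambda y^\top\Gamma y=\frac12\|w\|^2$.
By the Courant--Fischer theorem, $\lambda B$ has at least $\dim\rad\Phi_\lambda$ eigenvalues in $(0,2]$.
So the dimensions of the two radicals add up to at most $r-\rho$.
\qed

We shall use the following two published results.

\begin{lem}\label{known}
~
\begin{itemize}
\item[$(i)$] {\rm(Kotlov and Lov\'asz~\cite{KL})} An adjacency matrix of a graph of rank $q$ has $O(2^{q/2})$ distinct rows.
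\item[$(ii)$] {\rm(Lovett~\cite{L})} A $(0,1)$-matrix of rank at most $q$, where $q\ge2$, has a constant submatrix containing a fraction
$2^{-O(\sqrt q\log q)}$ of its entries.
\end{itemize}
\end{lem}

\section{Main results}

The proofs of the three theorems below are given in Section~\ref{proof}.

\begin{thm}\label{main}
For every $k$, the set $\G_k$ is the union of finitely many families.
More precisely, there is a number $K=2^{2^kk^{O(1)}}$ such that each $G\in\G_k$ can be written as $T({\bf m})$
with the following properties.
\begin{itemize}
\item[$(i)$] The pattern $T$ has $O(2^{2k/3})$ pieces.
\item[$(ii)$] If the parameters greater than $K$ are replaced by arbitrary positive integers, then $\kappa$ does not increase.
If the new values are again greater than $K$, then $\kappa$ does not change.
\end{itemize}
\end{thm}

The constants are effective, so the families can be listed by testing finitely many patterns with parameters at most $K+1$.
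The list is already long for $k=3$. Join the pieces $J-I_a$, $R_{2m}$, $J-I_c$, $J-I_d$ along a path, in this order.
The quotient matrix has an eigenvalue $1$ whenever $\frac1a+\frac1c+\frac1{d-2}=\frac12$.
This equation has $46$ solutions with $d\ge3$, and each gives a family in $\G_3$ with $m$ free.

Call a graph $G$ {\em sporadic} if no family with a free parameter contains $G$ and is contained in $\G_{\kappa(G)}$.
For a sporadic graph all parameters in Theorem~\ref{main} are at most $K$, and we obtain the following.

\begin{cor}\label{spor}
A sporadic graph in $\G_k$ has at most $2^{2^kk^{O(1)}}$ vertices.
\end{cor}

Our second theorem shows that both bounds are essentially sharp.

\begin{thm}\label{sharp}
~
\begin{itemize}
\item[$(i)$] Let $k\ge6$, $p=\lfloor k/3\rfloor$ and $d=\binom{2^p}{2}$.
Then $\G_k$ contains $\Omega_k(n^d)$ non-isomorphic connected graphs with at most $n$ vertices.
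Consequently, every description of $\G_k$ by finitely many families uses one with at least $d\ge2^{2k/3-4}$ free parameters.
\item[$(ii)$] For every $k\ge4$ there is a connected sporadic graph with $\kappa=k$ and more than $2^{2^{k-4}}$ vertices.
\end{itemize}
\end{thm}

Thus, for fixed $k\ge 6$ and large $n$, the number of graphs in $\G_k$ with at most $n$ vertices is $n^{\Theta(2^{2k/3})}$.
No two connected graphs with $\kappa=2$ are cospectral~\cite{CHVW}. For larger $k$ the situation is very different.

\begin{cor}
Let $k\ge12$. Among the graphs in $\G_k$ with at most $n$ vertices, the proportion determined by their spectrum
tends to $0$ as $n\to\infty$. The same holds among the connected ones.
\end{cor}
\pf
The spectrum is given by the multiplicities of $\pm1$ and a monic integer polynomial of degree at most $k$ whose roots lie in $[-n,n]$.
So there are $O_k(n^{2+k(k+1)/2})$ spectra. For $k\ge12$ the exponent is less than $d$.
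\qed

To deal with other eigenvalues we need more kinds of pieces.
Take symmetric integer matrices $S_1,\dots,S_N$, and a symmetric integer matrix $B_0=(B_{gh})$ partitioned like
$S_0=S_1\oplus\dots\oplus S_N$. Define
\[
A({\bf m})=\big(J_{m_g\times m_h}\otimes B_{gh}\big)_{g,h}+\bigoplus_g I_{m_g}\otimes S_g .
\]
Fixing some parameters and leaving the others free gives a {\em generalized family}.

\begin{thm}\label{general}
Let $0<\beta-\alpha<4$. For every $k$, the adjacency matrices of the graphs with at most $k$ eigenvalues outside $[\alpha,\beta]$
form, up to the order of the vertices, a finite union of generalized families.
So do those of the graphs with at most $k$ eigenvalues different from $\alpha$ and $\beta$.
Both statements also hold for signed graphs. Both fail for $(\alpha,\beta)=(-2,2)$ and $k=6$.
\end{thm}

This covers, for all $k$, each of the settings in \cite{CHV,H,HT1,HT2,LLH,LMO}.

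\section{The proof}\label{proof}

Theorem~\ref{main} is proved in the first three subsections, and Theorems~\ref{sharp} and~\ref{general} in the last two.

\subsection{Splitting the adjacency matrix}

\begin{lem}\label{round}
Fix $\theta\ge1$. Suppose the adjacency matrix of a graph or signed graph is written as $A=L+U$, with $L$ and $U$ symmetric,
$\rk L\le k$ and $\|U\|\le\theta$. Then there is a symmetric matrix $B$, with entries in $\{0,1\}$ or $\{0,\pm1\}$ respectively,
such that $\|B-L\|_F^2$ and $\rk B$ are at most $k^{O(1)}$. Here the implied constant depends on $\theta$.
\end{lem}
\pf
The entries of $L$ are at most $1+\theta$ in absolute value.
Choose a basis of its column space consisting of columns that span the largest volume.
By Cramer's rule every column of $L$ is a combination of these with coefficients in $[-1,1]$.
Hence, for any matrix $X$, the matrix $L\circ X$ is a sum of at most $k$ terms $D_1XD_2$, with $D_1,D_2$ diagonal,
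$\|D_1\|\le1+\theta$ and $\|D_2\|\le1$.
Schur's inequality gives $\|U\circ X\|\le\theta\|X\|$, and therefore $\|A\circ X\|\le(k+k\theta+\theta)\|X\|$.

Let $f(x)=x^2-x$ for a graph and $f(x)=x^3-x$ for a signed graph. Let $F$ be obtained by applying $f$ to each entry of $L=A-U$.
Since $f$ vanishes on the entries of $A$, the matrix $F$ equals
\[
U-2A\circ U+U\circ U\qquad\mbox{or}\qquad U-3A\circ A\circ U+3A\circ U\circ U-U\circ U\circ U.
\]
So $\|F\|\le k^{O(1)}$. As $\rk F\le k^3+k$, also $\|F\|_F^2\le k^{O(1)}$.
Obtain $B$ by rounding each entry of $L$ to a nearest root of $f$.
Every real $x$ is within $4|f(x)|$ of a root, so $\eta=\|B-L\|_F^2\le k^{O(1)}$.

Finally, let $r=\rk B$, and suppose $r\ge2k+4\eta$. Take a nonsingular $r\times r$ submatrix of $B$.
Its singular values are at most $r$, and the squares of the $r-k$ smallest sum to at most $\eta$.
Its determinant is an integer, so
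\[
1\le r^k\big(\eta/(r-k)\big)^{(r-k)/2}\le r^k2^{-r/2}.
\]
This gives $r=O(k\log k)$. In either case $r\le k^{O(1)}$.
\qed

\begin{prp}\label{split}
If $G\in\G_k$ has adjacency matrix $A$, then there is a symmetric signed permutation matrix $S$ such that $A-S$ is a
$(0,1)$-matrix of rank at most $k^{O(1)}$.
\end{prp}
\pf
Let $P$ be the orthogonal projection onto the sum of the eigenspaces for eigenvalues other than $\pm1$.
Apply Lemma~\ref{round} with $L=AP$ and $U=A(I-P)$, and put $\eta=\|B-L\|_F^2$.
Since $U^2=I-P$, we have $\|U_v\|^2=1-P_{vv}$.

Call $v$ {\em bad} if $P_{vv}>\frac12$ or $\|L_v-B_v\|>\frac14$. There are at most $2k+16\eta$ bad vertices.
Consider the symmetric integer matrix $S'=A-B=U+(L-B)$. All its rows have norm at most $1+\sqrt\eta$.
If $v$ is not bad, then $0<\|S'_v\|<\sqrt2$, so $S'_v$ has exactly one nonzero entry, which is $\pm1$.

Let $V_0$ consist of the bad vertices and the vertices $v$ with $S'_{vw}\ne0$ for some bad $w$. Then $|V_0|\le k^{O(1)}$,
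and $S'$ is the direct sum of a matrix on $V_0$ and a signed permutation matrix on the other vertices.
Replace the first summand by $-I$ to obtain $S$.
Then $A-S$ equals $A+I$ on $V_0\times V_0$ and $B$ elsewhere. So it is a $(0,1)$-matrix of rank at most $\rk B+|V_0|$.
\qed

\subsection{The number of pieces}

Lemma~\ref{known}$(i)$ cannot be applied directly, because the rank of $A-S$ may exceed $k$.
We need a version that counts only the large eigenvalues.

\begin{lem}\label{robust}
Let $B$ be a symmetric $(0,1)$-matrix of rank $r\le k^{O(1)}$ with $\rho\le k$ eigenvalues outside $[-2,2]$.
\begin{itemize}
\item[$(i)$] The rows that occur at least $\mu=5r^2(3r)^{2k}$ times span a space of dimension at most $\rho$.
\item[$(ii)$] $B$ has $O(2^{\rho/2}+2^{k/3})$ distinct rows.
\end{itemize}
\end{lem}
\pf
We may assume $r\ge1$. Write $B=L+E$, where $L$ is the part of the spectral decomposition belonging to the eigenvalues outside $[-2,2]$.
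Then $\rk L=\rho$, $\|E\|\le2$ and $\|E\|_F^2\le4r$, and the entries of $L$ lie in $[-3,3]$.

Let $V$ be the index set, and let $X\subseteq V$ be any set with $\|E_v\|\le\varepsilon$ for all $v\in X$.
Let $r_0$ and $r_0+p$ be the ranks of the submatrices $B_{XX}$ and $B_{XV}$, and put $q=r_0+2p$.
Choose $X_0\subseteq X$ of size $r_0$ with $B_{X_0X_0}$ nonsingular.
Extend $X_0$ by $X_1\subseteq X$ to a row basis of $B_{XV}$, and by $X_2\subseteq V\setminus X$ to a column basis of $B_{XV}$.

Let $B'$ be the principal submatrix of $B$ on $X\cup X_2$. Obtain $B''$ from $B'$ by replacing the block on $X_2\times X_2$
by the corresponding block of $L$. Then $B''$ differs from a submatrix $L'$ of $L$ by at most $\varepsilon$ in each entry.
Let $\Gamma'$ and $\Gamma''$ be the principal submatrices of $B'$ and $B''$ on $X_0\cup X_1\cup X_2$. They have order $q$.
In both, the Schur complement of $B_{X_0X_0}$ has the form
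$\left[\begin{smallmatrix}O&F\\F^\top&*\end{smallmatrix}\right]$, with the same nonsingular $p\times p$ matrix $F$.
So $\det\Gamma''=\det\Gamma'$ is a nonzero integer, and $q\le r$.
Comparing the singular values of $\Gamma''$ with those of the corresponding part of $L$ gives
\begin{equation}\label{crude}
1\le(3r)^\rho(r\varepsilon)^{q-\rho}\qquad\mbox{if }q>\rho.
\end{equation}
The rows indexed by $X$ are the same in $B'$ and $B''$, and are combinations of the rows indexed by $X_0\cup X_1$.
So $B'=\Lambda\Gamma'\Lambda^\top$ and $B''=\Lambda\Gamma''\Lambda^\top$ for one matrix $\Lambda$ of rank $q$. Consequently
\begin{equation}\label{same}
\det(Z_1^\top B''Z_2)=\det(Z_1^\top B'Z_2)\qquad\mbox{for all $Z_1,Z_2$ with $q$ columns.}
\end{equation}

$(i)$ Equal rows of $B$ give equal rows of $E$. Since $\|E\|\le2$, we can take for $X$ the set of all rows in question,
with $\varepsilon=2/\sqrt\mu$. Then (\ref{crude}) forces $q\le\rho$, and the span has dimension $r_0+p\le q$.

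$(ii)$ There are at most $2^r$ distinct rows, so we may assume that $k$ is large. Take $\varepsilon=2^{-k/7}$.
At most $4r/\varepsilon^2=O(2^{k/3})$ indices have $\|E_v\|>\varepsilon$.
Split the others into two sets according to the value of $B_{vv}$, and let $X$ be either set.
We must show that the number $t$ of distinct rows of $B_{XV}$ is $O(2^{\rho/2})$.

One of $B_{XX}$ and $J-B_{XX}$ is an adjacency matrix of rank at most $r_0+1$,
and a row of $B_{XV}$ is determined by its entries in $X\cup X_2$.
By Lemma~\ref{known}$(i)$, $t=O(2^{r_0/2}\,2^p)=O(2^{q/2})$.
So it suffices to prove that $t\ge2^{\rho/2}$ implies $q\le\rho$.
From (\ref{crude}) we already know that $q\le\rho+O(\log k)$.

Apply Lemma~\ref{known}$(ii)$ to a principal submatrix of $B_{XX}$ on $t$ representatives of the rows.
We get sets $X',X''\subseteq X$, each indexing distinct rows of $B'$, such that $B_{X'X''}$ is constant and
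\[
\log_2|X'|+\log_2|X''|\ge q-O(\sqrt k\log k).
\]
Let $W'$ be a minimal set of columns of $B'$ on which the rows in $X'$ are distinct. Then $|W'|\ge\log_2|X'|$.
By minimality, for each $j\in W'$ some two of these rows differ on $W'$ only in column $j$.
So there is a vector $z'_j=e_u-e_v$, with $u,v\in X'$, such that $(z'_j)^\top B'e_i=\delta_{ij}$ for all $i\in W'$.
Define $W''$ and $z''_j$ in the same way from $X''$. Since $B_{X'X''}$ is constant, $(z'_j)^\top B'z''_i=0$.

Let $Z_1$ have columns $z'_j$ ($j\in W'$) and $e_j$ ($j\in W''$), and let $Z_2$ have columns $e_j$ ($j\in W'$) and $z''_j$ ($j\in W''$).
Then both $Z_1^\top B'Z_2$ and $Z_1^\top B''Z_2$ have the form
\[
M_0=\begin{bmatrix}I&O\\ *&I\end{bmatrix},
\]
with entries in $[-3,3]$. As $\rk B'=q$, we can append $h=O(\sqrt k\log k)$ unit vectors to each of $Z_1$ and $Z_2$
so that the integer matrix $Z_1^\top B'Z_2$ becomes nonsingular of order $q$.

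By (\ref{same}), $M=Z_1^\top B''Z_2$ satisfies $|\det M|\ge1$. Its entries and those of $M_0^{-1}$ are bounded by a constant.
The Schur complement of $M_0$ in $M$ has order $h$, entries at most $k^{O(1)}$, and determinant at least $1$ in absolute value.
Hence $\|M^{-1}\|\le k^{O(h+1)}=2^{o(k)}$.
On the other hand, $\|M-Z_1^\top L'Z_2\|\le4q\varepsilon$. So $Z_1^\top L'Z_2$ is nonsingular for large $k$, and $q\le\rho$.
\qed

\begin{prp}\label{pattern}
Every $G\in\G_k$ equals $T({\bf m})$ for a pattern $T$ with $r\le k^{O(1)}$ and $O(2^{2k/3})$ cells.
\end{prp}
\pf
Take the pattern given by Proposition~\ref{split} and Lemma~\ref{cells}.
By Lemma~\ref{formula}$(ii)$, $\rho\le k$ and $r^*-r\le k-\rho$.
Let $t$ be the number of distinct rows of $B$. The cells correspond to the distinct pairs $(B_v,B_{\sigma v})$, so there are at most $t^2$ of them.

For a second bound, note that row $v$ of $SB$ is $\pm B_{\sigma v}$.
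The columns of $B$ and $r^*-r$ columns of $SB$ span the column space of $[\,B\ \ SB\,]$.
So the cell of $v$ is determined by $B_v$, a sign, and $r^*-r$ entries of $B_{\sigma v}$.
Thus there are at most $2t\,2^{k-\rho}$ cells.

Now use Lemma~\ref{robust}$(ii)$. If $\rho\le2k/3$, then $t=O(2^{k/3})$ and the first bound suffices.
Otherwise $t=O(2^{\rho/2})$, and the second bound is $O(2^{k-\rho/2})=O(2^{2k/3})$.
\qed

\subsection{Large parameters are free}

\begin{prp}\label{large}
There is a number $K=2^{2^kk^{O(1)}}$ with the following property.
Let $T$ be a pattern as in Proposition~\ref{pattern}, let $T({\bf m})\in\G_k$, and suppose $m_g>K$.
Then $c_g^\top y=0$ for all $y\in\rad\Phi_\lambda$ and $\lambda=\pm1$.
\end{prp}
\pf
Call a number {\em moderate} if its absolute value is at most $2^{k^{O(1)}}$.
The number of pieces is moderate, and so is the number $\mu$ of Lemma~\ref{robust}.
A minor of order at most $r$ of a matrix with moderate entries is moderate.
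Call a piece $g$ {\em large} if $m_g\ge\mu$.
By Lemmas~\ref{formula}$(ii)$ and~\ref{robust}$(i)$, the vectors $c_g$ of the large pieces span a space of dimension at most $k$.

Fix $\lambda$ and regard the $c_g$ as functionals on $Y_\lambda$. Go through the large pieces in order of decreasing $n_g$,
and select a piece whenever its functional is independent of those selected before.
Number the selected pieces $1,\dots,j$, so that $j\le k$ and $n_1\ge\dots\ge n_j$.
Complete $c_1,\dots,c_j$ with coordinate functionals of $\R^r$ to a basis of the dual of $Y_\lambda$,
and from now on use this basis as coordinates $y_1,y_2,\dots$ on $Y_\lambda$.
The functional of a large piece $g$ involves only coordinates $y_a$ with $a\le j$ and $n_a\ge n_g$.

The space $Y_\lambda$ is defined by equations with coefficients in $\{0,\pm1,\pm2\}$.
By Cramer's rule, the passage from the new coordinates to $\R^r$ is given by a rational matrix with moderate entries
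and a moderate common denominator.
Write the matrix of $\Phi_\lambda$ as $\Phi=\Psi+\Theta$, where $\Psi$ is the contribution of the large pieces. Then:
\begin{itemize}
\item[(a)] $\Theta$ has moderate entries, and $\Phi$ has a moderate common denominator.
\item[(b)] $\Psi-\operatorname{diag}(n_1,\dots,n_j,0,\dots,0)$ is positive semi-definite.
\item[(c)] Row $a$ of $\Psi$ is zero if $a>j$, and is $n_a$ times a vector with moderate entries if $a\le j$.
\end{itemize}

Suppose $\Phi y=0$, and suppose the functional of a large piece $g$ does not vanish on $y$.
Then $y_b\ne0$ for some $b\le j$ with $n_b\ge n_g$. Put $\pi_i=n_in_{i+1}\cdots n_j$ and $\pi_{j+1}=1$.
We claim that there is a moderate $H\ge1$ such that
\begin{equation}\label{step}
n_i\le H\pi_{i+1}\qquad(b\le i\le j).
\end{equation}

Fix such an $i$ and scale $y$ so that $y_1^2+\dots+y_i^2=1$.
Define $\hat y$ by $\hat y_a=y_a$ for $a\le i$, $\hat y_a=0$ for $a>j$, and $(\Psi\hat y)_a=0$ for $i<a\le j$.
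By (b) this linear system has determinant at least $\pi_{i+1}$. By (c) and Cramer's rule, $\hat y$ has moderate entries.
Also $(\Psi\hat y)_a=0$ for all $a>i$.

The vector $y-\hat y$ vanishes in the first $i$ coordinates. Let $u$, $f$ and $\Phi'$ be the restrictions of
$y-\hat y$, $\Theta\hat y$ and $\Phi$ to the coordinates $a>i$. Then $f$ has moderate entries, and $\Phi y=0$ gives
\[
\Phi'u=-f,\qquad \hat y^\top\Psi\hat y+\hat y^\top\Theta\hat y+f^\top u=0 .
\]
By (a) and (c), every minor of $\Phi'$ is a moderate multiple of $\pi_{i+1}$, and every nonzero minor has a moderate reciprocal.
Cramer's rule, applied to a maximal nonsingular submatrix, gives a solution $x$ of $\Phi'x=-f$ whose entries are moderate multiples of $\pi_{i+1}$.
Since $\Phi'$ is symmetric, $f^\top u=f^\top x$. By (b),
\[
n_i\le\hat y^\top\Psi\hat y=-\hat y^\top\Theta\hat y-f^\top x,
\]
which proves (\ref{step}).

It follows that $H\pi_i\le(H\pi_{i+1})^2$ for $b\le i\le j$, and so $m_g\le n_g\le\pi_b\le H^{2^k}$.
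Take $K$ to be an upper bound, depending only on $k$, for $\mu$ and $H^{2^k}$.
\qed

\noindent{\bf Proof of Theorem~\ref{main}}.
Write $G=T({\bf m})$ as in Proposition~\ref{pattern}. This gives $(i)$.
Changing the parameters greater than $K$ adds to $\Phi_\lambda$ a combination of the forms
$(c_g^\top y)(c_g^\top y')$ with $m_g>K$.
By Proposition~\ref{large}, the old radical is contained in the new one. By Lemma~\ref{formula}$(i)$, $\kappa$ does not increase.
If the new values also exceed $K$, the roles of the two graphs can be interchanged. This proves $(ii)$.

So $G$ lies in a family contained in $\G_k$, with a bounded number of pieces and all fixed parameters at most $K$.
There are only finitely many such families.
\qed

\subsection{The lower bounds}

\noindent{\bf Proof of Theorem~\ref{sharp}}.
$(i)$ Start with a clique $Q$ on $p$ vertices, regarded as $p$ pieces $J-I_1$.
For each unordered pair $\{X,Y\}$ of distinct subsets of $Q$, add a piece of the third kind with a free parameter.
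Join one of its cells to $X$ and the other to $Y$. This is a family of connected graphs with $d$ free parameters.

For $i\in Q$, let $f_i$ be the characteristic vector of the neighbors of $i$ outside $Q$.
The columns of $B$ and $SB$ lie in the span of the $3p$ vectors $e_i$, $f_i$ and $Sf_i$. So $\kappa\le r^*\le3p\le k$.
The vertices of $Q$ are precisely those of degree greater than $p+1$.
Hence at most $p!$ parameter vectors give the same graph, and we obtain $\Omega_k(n^d)$ graphs.
A family with fewer than $d$ free parameters has only $O(n^{d-1})$ members of order at most $n$.

$(ii)$ Put $t=k-2$. Let $s_1=2$, $s_i=s_1\cdots s_{i-1}+1$ for $1<i<t$, and $s_t=s_1\cdots s_{t-1}$.
This is Sylvester's sequence with the last term adjusted, so $\sum1/s_i=1$ and $s_t\ge2^{2^{t-2}}$.
Take cliques $Q_0$, $Q_i$ ($1\le i\le t$), $Q'$ and $Q''$ of orders $4$, $2s_i+2$, $4t+2$ and $4t+4$.
Join $Q_0$ to $Q_1,\dots,Q_t$ and $Q'$, and join $Q'$ to $Q''$. Call the resulting graph $G$.

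Consider a vector that is constant on each clique, with sums $x_0,x_i,x',x''$ over the cliques.
It lies in the $\lambda$-eigenspace if and only if, for each clique of order $a$ and sum $x$,
the number $(1-(1+\lambda)/a)\,x$ and the sums of the adjacent cliques add up to $0$.
For $\lambda=-1$ only the zero vector qualifies. For $\lambda=1$ the equations for $Q_i$, $Q'$ and $Q''$ give
\[
x_i=-\Big(1+\frac1{s_i}\Big)x_0,\qquad x'=\Big(t+\frac12\Big)x_0,\qquad x''=-(t+1)x_0,
\]
and the equation for $Q_0$ then holds because $\sum1/s_i=1$.
So $\kappa(G)=(t+3)-1=k$, and $G$ has an eigenvector for the eigenvalue $1$ without zero entries.

Suppose that $G=T({\bf m})$, for any pattern $T$, lies in a family contained in $\G_k$ in which the piece $g$ is free.
Increasing $m_g$ adds a multiple of the form $(c_g^\top y)(c_g^\top y')$ to $\Phi_\lambda$.
If $c_g$ does not vanish on $\rad\Phi_\lambda$, this lowers the dimension of the radical.
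Otherwise the dimension stays the same for all multiples but at most one.
Since $\kappa$ cannot increase, $c_g$ vanishes on both radicals.
By Lemma~\ref{formula}$(i)$, if $Az=\lambda z$ with $\lambda=\pm1$, then $Bz$ vanishes on $g$. That is, $(Sz)_v=\lambda z_v$ for $v\in g$.

Take $v\in g$. If $\sigma v=v$, then every eigenvector for $1$ vanishes at $v$, a contradiction.
If $\sigma v\ne v$, choose $w\notin\{v,\sigma v\}$ in the same clique as $v$.
Then $z=e_v-e_w$ is an eigenvector for $-1$ with $(Sz)_v=0\ne-z_v$, again a contradiction. So $G$ is sporadic.
\qed

\subsection{Other eigenvalues}

\noindent{\bf Proof of Theorem~\ref{general}}.
Here `bounded' means bounded in terms of $k$, $\alpha$ and $\beta$.
Let $A$ be the adjacency matrix of a graph or signed graph with at most $k$ eigenvalues outside $[\alpha,\beta]$.
By Lemma~\ref{round}, $A=B+S$, where $B$ has bounded rank, and hence boundedly many distinct rows,
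and $S=U+(L-B)$ is an integer matrix of bounded norm.
Moreover, $S$ has at most $k+\rk B$ eigenvalues outside $[\alpha,\beta]$.

Let $G_S$ be the graph of the nonzero off-diagonal entries of $S$. It has bounded degrees.
Choose $\ell$ with $4\cos\frac{\pi}{\ell+1}>\beta-\alpha$.
The submatrix of $S$ on an induced path with $\ell$ vertices is $D+P$, where $D$ is diagonal, $P$ has zero diagonal and
$\|P\|\ge2\cos\frac\pi{\ell+1}$. It is similar to $D-P$.
If its spectrum were in $[\alpha,\beta]$, we would get $\|2P\|\le\beta-\alpha$, which is false.
By interlacing, an induced path with $h(\ell+1)$ vertices therefore gives $S$ at least $h$ eigenvalues outside $[\alpha,\beta]$.
So the components of $G_S$ have bounded diameter, and hence bounded order.
Label each vertex by the class of its row in $B$, and collect the identical labeled components of $S$.
This shows that $A=A({\bf m})$ for one of finitely many choices of $S_1,\dots,S_N$ and $B_0$.

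Fix such a choice. By Dickson's lemma, every set of parameter vectors has finitely many minimal elements.
Hence a monotone function of ${\bf m}$ with finitely many values depends only on the numbers $\min(m_g,K')$, for some $K'\ge2$.
The property that $A({\bf m})$ is an adjacency matrix with at most $k$ eigenvalues outside $[\alpha,\beta]$ is preserved
when parameters are decreased, by interlacing. So the parameters $m_g\ge K'$ can be left free, and the first statement follows.

For the second statement, put $\Delta=\bigoplus m_gI$ and $Q=B_0\Delta+S_0$.
The spectrum of $A({\bf m})$ consists of that of the diagonalizable matrix $Q$, and $m_g-1$ copies of that of each $S_g$.
If $S_g$ has an eigenvalue other than $\alpha$ and $\beta$, then $m_g\le k+1$, and we fix $m_g$.
The number of eigenvalues different from $\alpha$ and $\beta$ is now a constant plus $\rk\,(Q-\alpha I)(Q-\beta I)$.

For $x\in\{\alpha,\beta\}$, the matrix $Q-xI$ has the same nullity as the symmetric matrix $B_0+(S_0-xI)\Delta^{-1}$.
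In the semi-definite order, this matrix decreases with each remaining parameter if $x=\alpha$, and increases if $x=\beta$.
So its numbers of positive and negative eigenvalues are monotone.
Thus the rank above depends only on the numbers $\min(m_g,K')$, for some $K'\ge2$, and so does the property of being an adjacency matrix.
The parameters $m_g\ge K'$ can again be left free: the minors of $(Q-\alpha I)(Q-\beta I)$ are polynomials in these parameters,
so the rank cannot be larger for small values.

It remains to treat $(\alpha,\beta)=(-2,2)$. We use the toral tessellations of McKee and Smyth~\cite{MS}.
Let $\Pi$ be the matrix of a permutation $\tau$ of $3\ell$ points whose cycle lengths are divisible by $3$.
Color the points with $\mathbb Z_3$ so that $\tau$ increases the color by $1$. On the vertices $(i,a)$, with $i$ a point and $a\in\{1,2\}$, define
\[
S=\Pi\otimes F+\Pi^\top\otimes F^\top,\qquad F=\begin{bmatrix}1&1\\-1&-1\end{bmatrix}.
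\]
Then $S^2=4I$. Let $B$ be the adjacency matrix of the graph in which $(i,2)$ is joined to $(j,1)$ and $(j,2)$ whenever the color of $j$
is one more than that of $i$. Then $A=B+S$ is the adjacency matrix of a graph.

The color and the value of $a$ divide the vertices into six classes of size $\ell$.
Their characteristic vectors span an $S$-invariant space that contains the columns of $B$.
So $A$ has at most six eigenvalues different from $\pm2$.
Rows of $B$ in different classes differ in at least $\ell$ places, and each row of $S$ has four nonzero entries.
Hence for $\ell>16$ the graph determines the classes, then $B$, and then $S$ and the cycle type of $\tau$.
So there are at least as many non-isomorphic graphs of order $6\ell$ as there are partitions of $\ell$.
This number grows faster than any polynomial, whereas a finite union of generalized families has only polynomially many members of each order.
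\qed

\end{document}
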